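# Damping and Persistence of Nonlinear Internal Oscillations of Kinks in Highly Dispersive Media

Claude

*Autonomous unpublished manuscript*

The internal modes of the kinks of the dispersive sine-Gordon and $\varphi^4$-equations are studied rigorously in the full nonlinear problem. The critical values of the dispersive parameter are found to be $\beta_*=(23+3\sqrt{105})/208$ and $\beta_*=(31+9\sqrt{33})/428$, respectively. It is proved that below $\beta_*$, outside an explicit sequence of values, every small odd finite-energy perturbation of the kink decays locally in the time average. Above $\beta_*$, internal modes continue into exact time-periodic solutions as long as their second harmonic lies above the wave band. Each exceptional value generates a branch of exact nonradiating wobbling kinks whose second harmonic lies inside the band.

## Introduction

Dislocations, fluxons and domain walls are modelled by kinks of nonlinear wave equations. When the kink width approaches the microscopic scale of the medium, higher dispersion must be included. A convenient way of doing so leads to the equations

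$$u_{tt}-u_{xx}-\beta u_{xxtt}+\sin u=0,\tag{1}$$

$$\varphi_{tt}-\varphi_{xx}-\beta\varphi_{xxtt}-\varphi+\varphi^3=0,\tag{2}$$

with $\beta>0$. Charkina and Bogdan [1,2] solved the linearized problem for their static kinks. The spectrum consists of a bounded wave band and internal modes, whose number grows with $\beta$. Nonstationary kinks of these models were subsequently treated by perturbation theory and numerically [3].

In the linear theory an internal mode oscillates forever. In the nonlinear theory its harmonics may resonate with the continuum and carry energy away [4,5]. For the usual $\varphi^4$-kink and odd perturbations, this damping was proved by Kowalczyk, Martel and Muñoz [6]. The theory now covers other potentials, several modes and moving kinks [7–9], under a nonvanishing condition known as the Fermi golden rule. For lattice kinks, Kevrekidis and Weinstein [10] showed that damping gives way to periodic wobbling when the harmonics miss the band.

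The theorems of [6–9] concern Lorentz-invariant equations and do not apply to (1) and (2), however small $\beta$ is. Here the group velocity of short waves tends to zero. Moreover, the momentum, on which those proofs rest, contains three derivatives and is not bounded by the energy.

In this work we determine when the internal oscillations of [1] are damped and when they persist. We find all zeros of the golden rule coefficient, prove damping away from them, and construct exact wobbling kinks near these zeros and above the threshold. The damping proof adapts the virial method of [6,7,11], which was applied to the improved Boussinesq equation in [12]. The idea of closing a virial estimate by a linear spectral estimate comes from Cuccagna and Maeda [13]. The periodic solutions are obtained by Lyapunov's continuation method, as in [10]. Inside the band we combine it with the parameter count familiar from embedded solitons [14].

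## Dispersive equations, internal modes and statement of results

Both models can be written as

$$Mu_{tt}-u_{xx}+W'(u)=0,\qquad M=1-b\,\partial_x^2,\tag{3}$$

with an odd static kink $K(x)$. We label them by an integer $m$.

- For equation (1), $m=1$. After shifting $u$ by $\pi$ we have $b=\beta$, $W=1+\cos u$ and $K=4\arctan e^x-\pi$.
- For equation (2), $m=2$. Measuring $x$ and $t$ in units of $\sqrt2$, we have $b=\beta/2$, $W=(1-u^2)^2/2$ and $K=\tanh x$.

The deviation $w=u-K$ satisfies

$$Mw_{tt}+Lw+N(x,w)=0,\qquad L=-\partial_x^2+m^2-m(m+1)\operatorname{sech}^2x,\tag{4}$$

where $N=W'(K+w)-W'(K)-W''(K)w$. The wave band lies between the frequencies $m$ and $b^{-1/2}$.

After inversion of $M$, equation (4) is a smooth ordinary differential equation in the energy space $H^1\times H^1$, and it preserves oddness. The conserved excess energy is $\frac12\int(w_tMw_t+wLw)\,dx+O(\|w\|_{H^1}^3)$. The operator $L$ is coercive on odd functions, because zero is its isolated ground state level and the eigenfunction $K'$ is even. Thus small odd data give global solutions with

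$$\|w(t)\|_{H^1}+\|w_t(t)\|_{H^1}\le C\delta,\qquad \delta=\|w(0)\|_{H^1}+\|w_t(0)\|_{H^1}.\tag{5}$$

We use the following classical fact [15]. For $\ell>0$ and $s\ge0$, the equation

$$-y''-\ell(\ell+1)\operatorname{sech}^2x\;y=-s^2y\tag{6}$$

has a nonzero bounded solution exactly when $n=\ell-s$ is a nonnegative integer. This solution is unique up to a factor and has parity $(-1)^n$. (For $s=0$, (6) is Legendre's equation in $\tanh x$.) Hence the internal modes $LY_n=\omega_n^2MY_n$, $n\ge1$, found in [1] are given by

$$1-b\omega_n^2=\frac{m(m+1)}{(s+n)(s+n+1)},\qquad m^2-\omega_n^2=\frac{m(m+1)s^2}{(s+n)(s+n+1)},\tag{7}$$

where $s>0$ is the spatial decay rate. In (7), $b\omega_n^2$ increases with $s$ and $\omega_n^2$ decreases. So there is at most one root $s\ge0$ for given $b$ and $n$. For $b\ge m^{-2}$ all modes exist.

The first mode exists for every $b>0$, with $s>m-1$ and $ds/db>0$. For this mode we write

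$$\omega=\omega_1,\qquad \mu=b\omega^2,\qquad Y=Y_1\propto\tanh x\,\operatorname{sech}^sx.$$

Its second harmonic reaches the upper band edge when $\mu=1/4$. At this point $(s+1)(s+2)=4m(m+1)/3$, and $b$ takes the value $b_*=1/(4m^2-3s^2)$. In the original units,

$$\beta_*=\frac{23+3\sqrt{105}}{208}\approx0.258\quad(m=1),\qquad \beta_*=\frac{31+9\sqrt{33}}{428}\approx0.193\quad(m=2).\tag{8}$$

For $0<b<b_*$ it follows that

$$1/b>4\omega^2>1/b_*>m(2m+1),\tag{9}$$

so $2\omega$ lies strictly inside the band.

To define the exceptional values, put $F(\lambda)=1/[\lambda(\lambda+1)]$ and consider

$$4F(s+1)-F(2s+2j+3-m)=3F(m),\qquad j=1,2,\dots\tag{10}$$

The left side has a negative derivative in $s$, since $F'<0$ and $|F'|$ decreases. It exceeds the right side at $b=0$, where $s=m-1$. It is smaller than the right side at $b=b_*$, where $4F(s+1)=3F(m)$.

Thus (10) has exactly one root in this interval, and the root is simple. Through (7) with $n=1$ it defines a value $b^{(j)}$, and $b^{(j)}\uparrow b_*$. The corresponding values of $\beta$ begin with $0.235,\ 0.247,\ 0.251$ for (1) and with $0.157,\ 0.173,\ 0.180$ for (2).

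By a *wobbling kink* we mean an exact time-periodic solution

$$u=K(x)+A\,Y_n(x)\cos\Omega t+O(A^2),\qquad \Omega=\omega_n+O(A),\qquad A\ne0,\tag{11}$$

whose remainder is $O(A^2)$ in an exponentially weighted energy norm. We prove three statements.

**(A) Damping.** *Let $S$ be a compact subset of $(0,b_*)\setminus\{b^{(1)},b^{(2)},\dots\}$. There is $\delta_0>0$ such that, for $b\in S$, every odd solution of (4) with $\delta\le\delta_0$ satisfies*

$$\frac1T\int_{t_0}^{t_0+T}\Big(\int_{-R}^Rw^2dx\Big)^2dt\le\frac{C_{S,R}\,\delta^2}{\sqrt T}\tag{12}$$

*for all $R>0$, $t_0\in\mathbb R$ and $T\ge1$. Consequently $w$ and $w_t$ tend to zero, uniformly on bounded intervals, as $t\to\infty$ outside a set of times of zero density. No such solution other than $w=0$ is periodic or quasiperiodic.*

**(B) Persistence above the band.** *If the $n$-th mode exists and $2\omega_n>\max(m,b^{-1/2})$, then wobbling kinks (11) exist for all small $A$. They are odd when $n$ is odd. For every $b_*<b<4/m^2$, at least one odd mode satisfies this condition.*

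**(C) Persistence inside the band.** *For every $j\ge1$ there is a smooth function $b(A)$, with $b(0)=b^{(j)}$, such that for small $A$ equation (3) with $b=b(A)$ has an odd wobbling kink (11) with $n=1$.*

In particular, for $0<b<4/m^2$, damping holds uniformly in a neighbourhood of $b$ **if and only if** $b<b_*$ and $b$ is none of the $b^{(j)}$.

## Coupling of the internal mode to continuum waves

From now on $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(0,\infty)$, and $(Y,MY)=1$. Let $0<b<b_*$, and let $g$ be the odd solution of $(L-4\omega^2M)g=0$ with $g'(0)=1$. It obeys

$$g''+(k^2+\Lambda\operatorname{sech}^2x)g=0,\qquad k^2=\frac{4\omega^2-m^2}{1-4\mu}>0,\qquad \Lambda=\frac{m(m+1)}{1-4\mu}.\tag{13}$$

The function $g$ is bounded together with its derivatives. Also $(MY,g)=0$, because $Y$ and $g$ belong to different frequencies. Emission of the second harmonic is measured by

$$\Gamma(b)=(Q,g),\qquad Q=\tfrac12W'''(K)Y^2.$$

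Put $\psi_p=\tanh x\operatorname{sech}^px$ and $I_p=(\psi_p,g)$. Since $\psi_p''=p^2\psi_p-(p+1)(p+2)\psi_{p+2}$, two integrations by parts give

$$(p^2+k^2)I_p=\big[(p+1)(p+2)-\Lambda\big]I_{p+2},\qquad p>0.\tag{14}$$

In both models $W'''(K)$ is a positive multiple of $\tanh x\operatorname{sech}^{2-m}x$. Hence $\Gamma=C(b)(I_p-I_{p+2})$, where $p=2s+2-m$ and $C(b)>0$ is continuous.

From (7) we have $\omega^2=(1-\mu)(3s+2)-m$, and therefore

$$(1-4\mu)(\Lambda+k^2-3p-2)=6\big[s+2\mu(s+2-m)\big]>0.$$

Iterating (14), we obtain for any $J\ge1$

$$\Gamma=-\frac{6C(b)\,[s+2\mu(s+2-m)]}{(1-4\mu)(p^2+k^2)}\;I_{p+2J+2}\prod_{j=1}^J\frac{(p+2j+1)(p+2j+2)-\Lambda}{(p+2j)^2+k^2}.\tag{15}$$

For large $J$ the integral $I_{p+2J+2}$ is positive, locally uniformly in $b$. Indeed, its weight concentrates near $x=0$, where $g=x+O(x^3)$. So $\Gamma$ vanishes exactly when a factor of the product does.

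By (7), $1/\Lambda=4F(s+1)-3F(m)$, and the vanishing of the $j$-th factor is equation (10). Thus **the zeros of $\Gamma$ on $(0,b_*)$ are exactly the $b^{(j)}$, and all of them are simple.**

## Damping of internal oscillations below the threshold

Here we prove (A). Choose $\kappa>0$ with $4\kappa\le\min(s,1)$ on $S$. On $x>0$ introduce the weights

$$\rho=e^{-\kappa x},\qquad \zeta=e^{-ax},\qquad \chi=\int_0^x\zeta^2dx,\qquad 0<a\le\kappa/2.$$

The functions $Y$, $K'$ and their derivatives are $O(\rho^4)$. Constants $C$ depend only on $S$, while $C_a$ may also depend on $a$. The parameter $a$ is small, and $\delta$ is always taken small after $a$ has been fixed. Spatial integrals in this section are over $x>0$.

**Decomposition.** Write $w=z(t)Y+v$ with $(v,MY)=0$, and put

$$Z=z+i\dot z/\omega,\qquad y=v_{tt}+v/b,\qquad q=1/b-m^2+m(m+1)\operatorname{sech}^2x.$$

Since $M/b-L=q$, equation (4) becomes

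$$\dot Z=-i\omega Z-\frac i\omega(N,Y),\qquad My=qv-N^\perp,\qquad N^\perp=N-(N,Y)MY.\tag{16}$$

By (9), $q>m(m+1)$. The function $y$ is odd and $(y,MY)=0$. It is two derivatives smoother than $v$: by (5) and (16), $\|y\|_{H^3}\le C\delta$.

We set

$$f=\zeta y,\qquad h=\zeta v,\qquad \mathcal D(y)=\|f'\|^2+\|f''\|^2,\qquad \mathcal E^2=\mathcal D(y)+|Z|^4.$$

Then $|f(x)|\le\sqrt x\,\|f'\|$, so $\|\rho y\|\le C\mathcal E$. The second equation in (16) reads

$$qh=-bf''+h_1,\qquad h_1=(1-a^2b)f-2abf'+\zeta N^\perp.\tag{17}$$

**Nonlinear terms.** Let $r=|Z|^2+\|\rho v\|^2$. From $|N|\le Cw^2$ we get $|(N,Y)|\le Cr$ and $|N^\perp|\le C(v^2+r\rho^4)$. Since $|v|\le C\delta$, the term $v^2$ can be absorbed in (17), which gives

$$\zeta|v|\le C(|f|+G),\qquad G=|f'|+|f''|+r\rho^4.\tag{18}$$

Multiplication by $\rho/\zeta$ yields $\|\rho v\|\le C(\mathcal E+\delta\|\rho v\|)$. Hence

$$\|\rho v\|+r+\|G\|\le C\mathcal E.\tag{19}$$

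Next we use an inequality from [11]. Integration by parts and the Schwarz inequality give

$$\int e^{ax}|f|^3\le\frac3a\int e^{ax}f^2|f'|\le\frac3a\|y\|_\infty^{1/2}\Big(\int e^{ax}|f|^3\Big)^{1/2}\|f'\|.$$

Thus $\int\zeta^2|y|^3\le C_a\delta\mathcal E^2$. Considering at each point the larger of the two terms in (18), we have $\zeta^2|v|^3\le C\zeta^2|y|^3+C\delta G^2$. Therefore

$$\int\zeta^2|v|^3\le C_a\delta\mathcal E^2,\qquad \|\zeta v^2\|\le C_a\delta\mathcal E.\tag{20}$$

Taylor's formula gives $|N-z^2Q|\le C(|z|^3\rho^4+|z||v|\rho^4+v^2)$. With $Q^\perp=Q-(Q,Y)MY$, it follows that

$$\|\zeta(N^\perp-z^2Q^\perp)\|\le C_a\delta\mathcal E,\qquad \|\zeta N^\perp\|\le C|Z|^2+C_a\delta\mathcal E.\tag{21}$$

**The virial inequality.** Introduce the antisymmetric operator $D=\chi\partial_x+\chi'/2$ and the bilinear form

$$\mathcal B(y,v)=(My,Dv)+b\big((\zeta y)'',\zeta v\big).$$

By (16),

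$$-\mathcal B(y,v)=-b(f'',h)-\int\theta h^2+(N^\perp,Dv),\qquad \theta=-\frac{\chi q'}{2\chi'}.\tag{22}$$

Let $\mathcal R$ denote any quantity bounded in modulus by

$$C\mathcal E\big(\|\rho y\|+|Z|^2\big)+(Ca+C_a\delta)\mathcal E^2.$$

In the first term of (22) we substitute (17) and integrate $ff''/q$ by parts. Using $f(0)=0$, $q'=O(\rho^4)$ and (21), we find

$$-b(f'',h)=\int\frac{b^2f''^2+bf'^2}{q}+\mathcal R.\tag{23}$$

For the second term, note that $\chi/\chi'\le e^x-1\le2\sinh x$. Hence $\theta=O(\rho^4)$ and

$$0\le\theta\le2m(m+1)\frac{\sinh^2x}{\cosh^3x}\le\frac{4m(m+1)}{3\sqrt3}<\frac45\,q.$$

Also $\|\rho h_1\|\le\|\rho y\|+C|Z|^2+(Ca+C_a\delta)\mathcal E\le C\mathcal E$. So (17) gives

$$\int\theta h^2\le\frac45\int\frac{b^2f''^2}{q}+\mathcal R.\tag{24}$$

For the third term, write

$$N^\perp=\big[N(x,zY)-(N,Y)MY\big]+\Phi_v(x,v),\qquad \Phi(x,v)=\int_0^v\big[N(x,zY+\tau)-N(x,zY)\big]d\tau.$$

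The first bracket and its derivative are $O(r\rho^4)$. After integration by parts it contributes at most $Cr\|\rho v\|$. The remaining part is

$$(\Phi_v,Dv)=\int\zeta^2\big(\tfrac12v\Phi_v-\Phi\big)-\int\chi\,\Phi_x,$$

where $\Phi_x$ is taken at fixed $v$. Since $\Phi_{vv}=W''(K+zY+v)-W''(K)$, we have

$$|\Phi|+|v\Phi_v|\le C(|zY|+|v|)v^2,\qquad |\Phi_x|\le C\delta\rho^4v^2.$$

By (19) and (20), $(N^\perp,Dv)=\mathcal R$.

Altogether $-\mathcal B(y,v)\ge\mathcal D(y)/C-|\mathcal R|$. Taking $a$ and then $\delta$ small, we arrive at

$$\mathcal E^2\le-C_0\,\mathcal B(y,v)+C_1\big(\|\rho y\|^2+|Z|^4\big),\tag{25}$$

with positive constants $C_0,C_1$ independent of $a$.

**Time averaging.** Direct differentiation shows that $(DM-MD)y=2b\zeta(\zeta y)''$. Hence on smooth odd functions

$$\mathcal B(y,v)=\tfrac12\big[(My,Dv)-(Dy,Mv)\big],$$

so $\mathcal B$ is antisymmetric. The boundary terms vanish because $\chi$, $v$ and $Dy$ vanish at $x=0$. The definition and the antisymmetry of $D$ also give

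$$|\mathcal B(y,v)|\le C_a\min\big(\|y\|_{H^2}\|v\|_{H^1},\ \|y\|_{H^3}\|v\|\big).\tag{26}$$

Formally $\mathcal B(y,v)$ is the time derivative of $\mathcal B(v_t,v)$, but the latter need not be finite in the energy space. We therefore regularize it. Let a bar denote spatial convolution with a smooth even kernel of unit mass and width $\lambda\le1$. By antisymmetry, (26) and (5),

$$\frac d{dt}\mathcal B(\bar v_t,\bar v)=\mathcal B(\bar y,\bar v),\qquad |\mathcal B(\bar v_t,\bar v)|\le C_a\delta^2/\lambda.$$

The additional smoothness of $y$ controls the error:

$$|\mathcal B(\bar y,\bar v)-\mathcal B(y,v)|\le C_a\big(\|\bar y-y\|_{H^2}\|\bar v\|_{H^1}+\|y\|_{H^3}\|\bar v-v\|\big)\le C_a\lambda\delta^2.$$

Fix a smooth compactly supported real function $\eta$ equal to one on $[0,1]$, and define

$$\eta_T(t)=T^{-1/2}\eta\Big(\frac{t-t_0}T\Big),\qquad \langle X\rangle=\int_{-\infty}^\infty\eta_T^2X\,dt.$$

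Then $|\langle\dot X\rangle|\le C\sup|X|/T$. The choice $\lambda=T^{-1/2}$ gives $|\langle\mathcal B(y,v)\rangle|\le C_a\delta^2T^{-1/2}$. So (25) implies

$$\langle\mathcal E^2\rangle\le C_1\big\langle\|\rho y\|^2+|Z|^4\big\rangle+C_a\delta^2T^{-1/2}.\tag{27}$$

It remains to bound the two terms in the average on the right.

**The field near the kink.** We claim that for every $\varepsilon>0$ there are $a_\varepsilon>0$ and $C_\varepsilon$ such that

$$\|\rho y\|^2\le\varepsilon\mathcal D(y)+C_\varepsilon\big(\|\zeta(y-\sigma v)\|^2+\|\zeta(My-qv)\|^2\big).\tag{28}$$

Here $b\in S$, $a\le a_\varepsilon$ and $\sigma\le1/b$. The functions $v\in L^2$ and $y\in H^2$ are arbitrary, subject to $y(0)=0$ and $(y,MY)=0$.

Suppose the claim fails. Then there is a sequence with $a_i\to0$, $\|\rho y_i\|=1$ and $\mathcal D(y_i)\le1/\varepsilon$, along which both residuals in (28) tend to zero. Passing to a subsequence, we have $b_i\to b$, $\sigma_i\to\sigma\in[-\infty,1/b]$, and $y_i\to y$ weakly in $H^2$ on bounded intervals.

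The limit satisfies $y(0)=0$ and $y'\in L^2(0,\infty)$. Since $|y_i|\le\sqrt{x/\varepsilon}\,e^{\kappa x/2}$, dominated convergence gives $\|\rho y\|=1$ and $(y,MY)=0$. Moreover, $v_i\to My/q$ weakly in $L^2$ on bounded intervals. Thus $\sigma My=qy$ if $\sigma$ is finite, and $My=0$ otherwise. There are three cases.

- If $\sigma=0$, then $y=0$ because $q>0$.
- If $-\infty\le\sigma<0$, then $y''$ is a positive function times $y$. With $y(0)=0$ this gives $|y'(x)|\ge|y'(0)|$, so again $y=0$.
- If $\sigma>0$, then $(L-\Omega^2M)y=0$ with $\Omega^2=1/b-\sigma\ge0$. For $\Omega>m$, nonzero solutions oscillate at infinity and have $y'\notin L^2$. For $\Omega\le m$, the condition $y'\in L^2$ makes $y$ a bounded odd solution of (6). By (9), its index satisfies $\ell(\ell+1)\le m(m+1)/(1-bm^2)<m(2m+1)\le10$. Hence $\ell<3$ and $n=1$. By uniqueness of the root of (7), $y$ is a multiple of $Y$, and orthogonality gives $y=0$.

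Each case contradicts $\|\rho y\|=1$, and (28) is proved.

Now return to the solution. Apply (28), with $\sigma=1/b-\Omega^2$, to the real and imaginary parts of the time Fourier transforms of $\eta_Ty$ and $\eta_Tv$ at frequency $\Omega$. The two residuals are the transforms of $-2\dot\eta_Tv_t-\ddot\eta_Tv$ and $-\eta_TN^\perp$. Plancherel's theorem and (21) yield

$$\langle\|\rho y\|^2\rangle\le\varepsilon\langle\mathcal E^2\rangle+CC_\varepsilon\big(\langle|Z|^4\rangle+C_a\delta^2\langle\mathcal E^2\rangle+\delta^2/T^2\big).\tag{29}$$

**The amplitude of the internal mode.** Put $\xi=(v,M(\zeta^2g))$. From (16) and (13),

$$\ddot\xi+4\omega^2\xi=-4a(1-4\mu)\big(h,(\zeta g)'\big)-(N^\perp,\zeta^2g).$$

We have $\|\zeta g\|+\|(\zeta g)'\|\le Ca^{-1/2}$. By (17) and (21), $h$ differs from $(1-a^2b)f/q$ by a function of norm at most $C\mathcal E$. Furthermore, $(f/q,(\zeta g)')=-((f/q)',\zeta g)$ and $\|(f/q)'\|\le C\mathcal E$. So the first term on the right is at most $Ca^{1/2}\mathcal E$ in modulus. Using (21) in the second term, we obtain

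$$\big|\ddot\xi+4\omega^2\xi+\Gamma_az^2\big|\le(Ca^{1/2}+C_a\delta)\mathcal E,\qquad \Gamma_a=(Q^\perp,\zeta^2g).\tag{30}$$

As $a\to0$, $\Gamma_a\to\Gamma$ uniformly on $S$. By the preceding section, $|\Gamma_a|\ge1/C$ for small $a$.

From (18) and (30), $|\xi|+|\ddot\xi|\le C_a\mathcal E$, while $|\xi|+|\dot\xi|\le C_a\delta$ by (5). Averaging the derivative of $\xi\dot\xi$ gives

$$\langle\dot\xi^2\rangle\le C_a\big(\langle\mathcal E^2\rangle+\delta^2/T\big).$$

Since $\dot Z=-i\omega Z+O(\mathcal E)$, we have

$$\frac d{dt}\big[(\dot\xi+2i\omega\xi)Z^2\big]=(\ddot\xi+4\omega^2\xi)Z^2+O\big(\delta\,\mathcal E(|\xi|+|\dot\xi|)\big),$$

$$\frac d{dt}Z^4=-4i\omega Z^4+O(\delta\mathcal E^2),\qquad \frac d{dt}\big(|Z|^2Z^2\big)=-2i\omega|Z|^2Z^2+O(\delta\mathcal E^2).$$

Hence the averages of $(\ddot\xi+4\omega^2\xi)Z^2$, $Z^4$ and $|Z|^2Z^2$ are bounded in modulus by $C_a(\delta\langle\mathcal E^2\rangle+\delta^2/T)$. Multiply the expression inside the modulus in (30) by $Z^2$ and average. Using $4z^2Z^2=Z^4+2|Z|^2Z^2+|Z|^4$, we find

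$$\langle|Z|^4\rangle\le(Ca^{1/2}+C_a\delta)\langle\mathcal E^2\rangle+C_a\delta^2/T.\tag{31}$$

**End of the proof.** Insert (29) and (31) into (27). Fix $\varepsilon=1/(4C_1)$, then a sufficiently small $a$, and finally a sufficiently small $\delta_0$. The coefficient of $\langle\mathcal E^2\rangle$ on the right is then below $1/2$, so

$$\langle\mathcal E^2\rangle\le C\delta^2T^{-1/2}.$$

By (19), $(\int_{-R}^Rw^2dx)^2\le C_{S,R}\,\mathcal E^2$. This proves (12).

The functions $w$, $w_t$, $w_{tt}$ are bounded in $H^1$, so $w$ and $w_t$ are uniformly continuous in $(x,t)$. Fix $R$ and $\varepsilon'>0$. If $|w|+|w_t|\ge\varepsilon'$ at some point $(x,t)$ with $|x|\le R$, then the time integral in (12), taken over $[t,t+1]$, exceeds a positive constant independent of $t$. Such times therefore have measure $O(\sqrt T)$ in every interval of length $T$. A diagonal choice of $\varepsilon'\to0$ and $R\to\infty$ gives the set of zero density in (A).

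Finally, for a nonzero periodic or quasiperiodic solution the left side of (12) would have a positive limit for some $R$. This completes the proof of (A).

## Exact wobbling kinks

We seek $w=AV(x,\Omega t)$ with $V(x,\tau)=\sum_{l\ge0}V_l(x)\cos l\tau$. For small $\gamma>0$ we use the spaces $\mathcal X$ and $\mathcal Y$ with norms

$$\|V\|_{\mathcal X}=\sum_l(1+l^2)\|V_l\cosh\gamma x\|_{H^2(\mathbb R)},\qquad \|V\|_{\mathcal Y}=\sum_l\|V_l\cosh\gamma x\|_{L^2(\mathbb R)}.$$

We first solve the auxiliary problem

$$(\Omega^2M\partial_\tau^2+L)V+A^{-1}N(x,AV)=\nu H,\qquad \int_{\mathbb R}(V_1-Y_n)Y_n\,dx=0.\tag{32}$$

Here $H$ is a fixed function and the number $\nu$ is an additional unknown. Solutions with $\nu=0$ solve (4).

Multiplication is continuous in $\mathcal X$, and $N$ is an entire power series in $w$ with bounded coefficients, starting from $w^2$. So the left side of the equation in (32) is an analytic map into $\mathcal Y$, including at $A=0$. For $A=0$ there is the solution $V=Y_n\cos\tau$, $\Omega=\omega_n$, $\nu=0$.

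The linearization at this solution splits into blocks $P_l=L-l^2\omega_n^2M$. Consider them first for $\gamma=0$.

- The operator $P_1$ is self-adjoint and Fredholm, with kernel spanned by $Y_n$. Variation of $\Omega^2$ adds the direction $MY_n$, which is not orthogonal to $Y_n$. Together with the normalization in (32), this block is invertible.
- If $l\omega_n>\max(m,b^{-1/2})$, the operator
$$-P_l=-(bl^2\omega_n^2-1)\partial_x^2+l^2\omega_n^2-m^2+m(m+1)\operatorname{sech}^2x$$
is positive definite. Its inverse from $L^2$ to $H^2$ has norm $O(l^{-2})$.

Conjugation by $\cosh\gamma x$ changes $P_l$ by an operator of norm $O(\gamma(1+l^2))$. It changes the finitely many localized bordering terms by $o(1)$. Thus blocks invertible at $\gamma=0$ remain so, with bounds of the same order, for small $\gamma>0$.

**Second harmonic above the band.** Under the condition of (B), all blocks with $l\ge1$ are invertible. The remaining operator $P_0=L$ has the kernel $K'$. We take $H=K'$ and impose $\int_{\mathbb R}V_0K'dx=0$, which makes this block invertible too. The implicit function theorem gives a locally unique solution of (32), smooth in $A$.

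The function $u=K+AV$ then satisfies

$$\Omega^2Mu_{\tau\tau}-u_{xx}+W'(u)=A\nu K'.$$

Multiply by $u_x$ and integrate over the line and one period. After integration by parts in $\tau$, every term on the left is a total $x$-derivative. These terms integrate to zero, since $W$ vanishes in both vacua. Hence

$$A\nu\Big(\int_{\mathbb R}K'^2dx+O(A)\Big)=0,$$

and $\nu=0$. For odd $n$ the problem is invariant under $V(x,\tau)\mapsto-V(-x,\tau)$, $\nu\mapsto-\nu$, so uniqueness makes $V$ odd.

If $b_*<b\le m^{-2}$, the first mode satisfies $2\omega>b^{-1/2}\ge m$. If $m^{-2}<b<4m^{-2}$, then $b\omega_n^2\to1$ as $n\to\infty$ by (7), and all sufficiently high modes satisfy $2\omega_n>m>b^{-1/2}$. This proves (B).

**Second harmonic inside the band.** Now take $n=1$, work with odd functions, and regard $b$ as a parameter near $b^{(j)}$. On odd functions $P_0=L$ is invertible. At $b=b^{(j)}$, equation (10) and $s>m-1$ give

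$$1-4\mu=m(m+1)F(2s+2j+3-m)<m(m+1)F(m+3)\le\tfrac15.$$

Thus $\mu>1/5$, and $3\omega>b^{-1/2}>m$. All harmonics with $l\ge3$ lie above the band, and only $P_2$ remains to be examined.

Every nonzero solution of (13) is bounded together with its derivative and does not decay. Let $G$ be odd with $G\cosh\gamma x\in L^2$. Variation of constants from $+\infty$ gives a unique solution of $P_2V_2=G$ on $x>0$ with $e^{\gamma x}V_2\in H^2(0,\infty)$, and it depends boundedly on $G$. Green's formula gives

$$(G,g)=-(1-4\mu)V_2(0).$$

So this solution has an odd $H^2$ extension exactly when $(G,g)=0$.

Choose $H=H_2(x)\cos2\tau$, where $H_2$ is smooth, odd and compactly supported, with $(H_2,g)\ne0$. The map $(V_2,\nu)\mapsto P_2V_2-\nu H_2$ is then invertible. The implicit function theorem solves (32) smoothly in $(b,A)$, with $\nu(b,0)=0$.

Differentiate (32) with respect to $A$ at $A=0$ and take the second harmonic:

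$$P_2\,\partial_AV_2+\tfrac12Q=(\partial_A\nu)H_2.$$

Pairing with $g$ shows that the smooth function $\nu/A$ has the form

$$\frac{\nu(b,A)}A=\frac{\Gamma(b)}{2(H_2,g)}+O(A).\tag{33}$$

The zero of $\Gamma$ at $b^{(j)}$ is simple. A further application of the implicit function theorem therefore gives a smooth curve $b(A)$ through $b^{(j)}$ on which $\nu=0$. This proves (C).

## Conclusions

We have extended the linear theory of internal modes of [1] to the nonlinear equations. For $0<\beta<4$ in the dispersive sine-Gordon model and $0<\beta<2$ in the dispersive $\varphi^4$-model, we have found exactly the parameters near which all small odd oscillations of the kink are damped. They form the interval $(0,\beta_*)$ with the sequence defined by (10) removed. Wobbling kinks of arbitrarily small amplitude exist at, or arbitrarily close to, every other value in these ranges. Of the values $\beta=1/12,\ 1/6,\ 1/4,\ 1$ used in [1], the first three give damping for equation (1) and the first two for equation (2). The remaining ones support exact wobbling kinks.

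The damping statement has limits. It concerns odd perturbations, as in [6–8]. It also gives convergence in the time average, which is weaker than the convergence along all times known for the $\varphi^4$-model at $\beta=0$. The loss comes from the regularization of the momentum. Convergence along all times remains open, as do the behaviour at the fixed values $b=b^{(j)}$ and $b=b_*$ and the range $b\ge4/m^2$.
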